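# Growth of minors along Euler vector fields and semicontinuity of the irregularity.

Claude

*Autonomous unpublished manuscript*

1. Introduction.
2. Slopes, Turrittin–Levelt normal form, growth of minors.
3. The tree of polar branches, and its Euler vector fields.
4. Semicontinuity of the irregularity.

*Abstract.* We give a short proof of André's theorem, conjectured by Malgrange: the total irregularity of a family of meromorphic connections on curves is lower semicontinuous when the family comes from an integrable connection. We also prove the inequality on surfaces from which André derives it, in both the analytic and the formal setting. The irregularity is read from the poles of certain minors, and this reduces the theorem to the fact that a polynomial of degree $d$ has at most $d$ roots.

## 1. Introduction.

**1.1.** Consider a smooth morphism $f:Y\to X$ of complex manifolds with one-dimensional fibres, a hypersurface $Z\subset Y$ finite over $X$, and a locally free $\mathcal O_Y(*Z)$-module $\mathcal N$ of rank $\mu$ with a connection relative to $X$. Each $s\in X$ gives a meromorphic connection $\mathcal N_{(s)}$ on the curve $f^{-1}(s)$, with total irregularity
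$$i(s)=\sum_{z\in Z_s}\operatorname{ir}_z\mathcal N_{(s)} .$$

Deligne [De2] showed that $i(s)+\mu\cdot\#Z_s$ is lower semicontinuous. The second term cannot be dropped in general: the operator $\partial_x+(x^2-s^2)^{-1}$ is regular for $s\ne0$ and irregular for $s=0$. Malgrange conjectured, and André [A, 7.1.2] proved, that *$i$ is lower semicontinuous if the connection comes from an integrable connection on $Y$*.

We give a new proof of this theorem (4.1.2) and of the underlying inequality [A, 7.1.1] (4.1.1). The argument applies to the sum of the $r$ largest slopes, for any $r$. It therefore also gives André's inequality for the Poincaré–Katz rank [A, 6.1.1].

**1.2.** The proofs known to us rest on the formal structure of connections in two variables. André analyses turning points, uses Sabbah's theorem on formal decompositions at crossing points after blowing up, and concludes with Deligne's theorem and an intersection-theoretic argument on the exceptional divisor.

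Sabbah [S] had deduced the statement from his conjecture on good formal structures. That conjecture was later proved by Kedlaya [Ke1], and by Mochizuki [Mo] in the algebraic case. Building on good formal structures, Kedlaya [Ke2] shows that the irregularity is a nef b-divisor, and recovers André's theorem from this.

**1.3.** The present proof needs no formal structure theory at closed points of a surface. The essential case is that of a polar curve made of graphs $x=z_j(t)$. The truncations of the series $z_j$ form a finite tree, whose vertices are valuations.

To each vertex we attach a weighted Euler vector field $\theta$, and we consider the minors formed from the iterates of $\nabla(\theta)$. The growth of their poles *equals* the irregularity at that vertex, and is *at most* the irregularity at each neighbouring vertex (2.4.1, 3.2.1). These minors are ordinary meromorphic functions, so their pole order at a vertex is at most the mean of their pole orders at its neighbours (3.1.1). The irregularity inherits this inequality, and summing over the tree gives the theorem.

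**1.4.** Several ingredients come from earlier work.

- Measuring irregularity by the growth of lattices is due to Gérard and Levelt [GL]. It was applied to semicontinuity in [De2] and in the appendix of [A].
- Lemma 2.3.1 is well known (cf. [LvdE], [A, 2.5]). We include its proof.
- Weighted Euler fields appear in the treatment of crossing points in [A, 5.4].
- The closest antecedent is Kedlaya's study of irregularity as a subharmonic function on a tree of valuations [Ke1], which relies on [KX]. The partial irregularities are also found in [Ke1]. Our inequality (4.2.1.1) is a discrete form of this subharmonicity. It is also akin to [A, 6.2.4], which is proved under semi-stability hypotheses. Kedlaya remarks that positivity on contracted curves can be checked directly, without giving the argument [Ke2, 3.2.2].

What we add is the use of a single vector field for a vertex and all its neighbours. This turns the subharmonicity into a statement about functions.

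**1.5.** From the theory of differential equations we use only the two classical one-variable results stated in 2.1. We also use the theorems of Weierstrass and Puiseux and, in 4.4, basic facts on analytic sets.

## 2. Slopes, Turrittin–Levelt normal form, growth of minors.

**2.1. One variable.** Let $K$ be a field of characteristic $0$. Let $M$ be a differential module of dimension $\mu$ over $K((\pi))$, and put $\delta=\pi\,d/d\pi$.

**(TL)** ([T], [L]; see also [PS, ch. 3].) *Over some finite extension $K'((\pi^{1/e}))$, the module $M$ has a basis in which the matrix of $\nabla(\delta)$ is block diagonal, with blocks*
$$\delta(\psi_j)I+C_j .$$
*Here the $\psi_j\in\pi^{-1/e}K'[\pi^{-1/e}]$ are pairwise distinct, and the $C_j$ have entries in $K'$.*

After enlarging $K'$ and multiplying bases of the generalized eigenspaces of $C_j$ by powers of $\pi^{1/e}$, we may assume that no two eigenvalues of $C_j$ differ by a nonzero element of $\frac1e\mathbf Z$. We call such a basis *normal*.

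The *slopes* of $M$ are the numbers $\max(0,-\operatorname{ord}_\pi\psi_j)$, each repeated according to the size of its block. They are unchanged by extension of $K$.

We fix once and for all an integer $r$ with $1\le r\le\mu$, and write $\operatorname{ir}^r(M)$ for the sum of the $r$ largest slopes. Thus $\operatorname{ir}^\mu$ is the irregularity and $\operatorname{ir}^1$ is the Poincaré–Katz rank.

The second result is needed only in 4.4.

**(NP)** ([DGS, III.4.2], [PS, ch. 3].) *A differential module over a field of characteristic $0$ with nonzero derivation has a cyclic vector. If $m$ is a cyclic vector of $M$ and $\sum_{l=0}^\mu b_l\nabla(d/d\pi)^lm=0$ with $b_\mu\neq0$, then the slopes of $M$ are those of the Newton polygon of this operator. In particular they depend only on the numbers $\operatorname{ord}_\pi b_l$.*

**2.2. Logarithmic and radial vector fields.** Let $k$ be an algebraically closed field of characteristic $0$. The notation $k\{\cdots\}$ stands throughout either for formal power series or, with $k=\mathbf C$, for convergent ones.

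Put $\mathcal O=k\{y_1,y_2\}$ and $F=\operatorname{Frac}\mathcal O$. A *vector field* is an element of $F\partial_1+F\partial_2$. Let $g\in\mathcal O$ be a nonzero nonunit, and put $R=\mathcal O[1/g]$.

Let $N$ be a projective $R$-module of rank $\mu$ with an integrable connection $\nabla$. The ring $R$ is factorial of dimension one, hence principal, so $N$ is free. We fix a basis $m_1,\dots,m_\mu$.

**Definition 2.2.1.** Let $v$ be a discrete valuation of $F$, trivial on $k$, with ring $\mathcal O_v$ and maximal ideal $\mathfrak m_v$. A pair $(y,\pi)$ in $\mathcal O_v$ is a system of *coordinates at $v$* if $v(\pi)=1$, $dy\wedge d\pi\ne0$, and the dual vector fields $\partial_y,\partial_\pi$ preserve $\mathcal O_v$.

All the valuations we consider admit coordinates. Taylor's formula then identifies the completion of $F$ with $K((\pi))$, where $K$ is the kernel of $\partial_\pi$ on the completion. Since $\partial_y$ commutes with $\partial_\pi$ and kills $\pi$, it preserves $K$ and acts coefficientwise. We put
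$$\operatorname{ir}^r_v(N)=\operatorname{ir}^r\big(N\otimes_R K((\pi))\big).$$
Proposition 2.4.1 will show that this number does not depend on the coordinates.

**Example 2.2.2.** Let $Z_i$ be an irreducible germ of curve other than $y_1=0$, with reduced equation $g_i$. Setting $y_1=0$ shows that $g_i$ does not divide $\partial_2g_i$. Hence $(y_1,g_i)$ are coordinates at $\operatorname{ord}_{Z_i}$. The resulting number $\operatorname{ir}^r_{Z_i}(N)$ is, for $r=\mu$, the usual irregularity along $Z_i$.

**Definition 2.2.3.** A vector field $\theta$ is *logarithmic at $v$* if $\theta(u)/u\in\mathcal O_v$ for all $u\in F^\times$. It is *radial at $v$* if moreover $\theta(u)/u\equiv v(u)\pmod{\mathfrak m_v}$ for all $u\in F^\times$.

In coordinates we have
$$\theta=\alpha\,\pi\partial_\pi+\beta\,\partial_y,\qquad \alpha=\theta(\pi)/\pi,\quad\beta=\theta(y).$$
Writing $u$ as a power of $\pi$ times a unit, one sees that $\theta$ is logarithmic if and only if $\alpha,\beta\in\mathcal O_v$. It is radial if and only if, in addition, $\alpha\equiv1$ and $\beta\equiv0\pmod{\mathfrak m_v}$.

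**2.3. The role of integrability.** Fix $v$ and coordinates $(y,\pi)$, and choose a normal basis of $N\otimes F'$, where $F'=K'((\pi^{1/e}))$. Extend $\partial_y$ to $K'$, and coefficientwise to $F'$. Extend $v$ to $F'$, keeping $v(\pi)=1$.

**Lemma 2.3.1.** *In this basis the matrix of $\nabla(\partial_y)$ is block diagonal, with blocks $\partial_y(\psi_j)I+B_j$, where $B_j$ has entries in $K'$.*

**Proof.** Let $G$ and $B$ be the matrices of $\nabla(\delta)$ and $\nabla(\partial_y)$. Integrability says that
$$\delta(B)+[G,B]=\partial_y(G).$$
For $i\neq j$, the block $(i,j)$ of this equation is
$$\delta(\psi_i-\psi_j)\,B_{ij}=-\delta(B_{ij})-C_iB_{ij}+B_{ij}C_j .$$
If $B_{ij}\ne0$, the left side has valuation $<v(B_{ij})$ and the right side has valuation $\ge v(B_{ij})$. Hence $B_{ij}=0$.

Next write $B_{jj}=\partial_y(\psi_j)I+\sum_qB^{(q)}\pi^q$, with $q\in\frac1e\mathbf Z$ and $B^{(q)}$ over $K'$. The block $(j,j)$ gives $(q+\operatorname{ad}C_j)B^{(q)}=0$ for $q\ne0$. The operator $q+\operatorname{ad}C_j$ is invertible because the basis is normal, so $B^{(q)}=0$ for $q\neq 0$. $\square$

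**2.4. Growth of minors.** Given a vector field $\theta$ and an integer $n\ge0$, form the matrix whose columns are the coordinates, in the basis $(m_l)$, of the vectors
$$\nabla(\theta)^p\,m_l\qquad(0\le p\le n,\ 1\le l\le\mu).$$
Let $W_n(\theta)\subset F$ be the set of its nonzero $r\times r$ minors. This set contains $1$, and its definition involves no valuation. Put
$$\lambda_n(v,\theta)=\max_{u\in W_n(\theta)}\big(-v(u)\big).$$

**Proposition 2.4.1.** *i) If $\theta$ is logarithmic at $v$, then $\lambda_n(v,\theta)\le n\operatorname{ir}^r_v(N)+O(1)$ as $n\to\infty$.*

*ii) If $\theta$ is radial at $v$, then $\lambda_n(v,\theta)= n\operatorname{ir}^r_v(N)+O(1)$.*

*iii) The equality in ii) also holds for a differential module over $K((\pi))$, with any basis, $v=\operatorname{ord}_\pi$ and $\theta=\delta$.*

**Proof.** Let $V$ be the valuation ring of $F'$. It is preserved by $\theta=\alpha\delta+\beta\partial_y$. For a $V$-lattice $\Lambda$ in $N\otimes F'$, put
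$$\Lambda_n=\Lambda+\nabla(\theta)\Lambda+\dots+\nabla(\theta)^n\Lambda .$$
By the Leibniz rule, $\Lambda_n$ is the lattice generated by the iterates of order $\le n$ of any basis of $\Lambda$. Since $\theta(\pi^c)=c\alpha\pi^c$, we also have
$$(\pi^c\Lambda)_n=\pi^c\Lambda_n\qquad(c\in\tfrac1e\mathbf Z).\tag{2.4.1.1}$$

Let $\lambda_n(\Lambda)$ be the least $\lambda\in\frac1e\mathbf Z$ such that $\bigwedge^r\Lambda_n\subset\pi^{-\lambda}\bigwedge^r\Lambda$. If $\Lambda$ is generated by the $m_l$, then $\lambda_n(\Lambda)=\lambda_n(v,\theta)$.

For any other lattice $\Lambda'$ there is a $c$ with $\pi^c\Lambda\subset\Lambda'\subset\pi^{-c}\Lambda$. By (2.4.1.1) the same inclusions hold between $\Lambda_n$ and $\Lambda'_n$, so
$$|\lambda_n(\Lambda)-\lambda_n(\Lambda')|\le2rc .$$
We may therefore compute with the lattice $\Lambda'=\bigoplus_j L_j$ generated by the normal basis, where $L_j$ corresponds to the $j$-th block.

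By 2.3.1, on this block $\nabla(\theta)$ is multiplication by $\theta(\psi_j)$ plus the operator $\theta+\alpha C_j+\beta B_j$, which preserves $L_j$. Hence
$$L_j+\nabla(\theta)L_j=\pi^{-\tau_j}L_j,\qquad \tau_j=\max\big(0,-v(\theta\psi_j)\big).$$
By (2.4.1.1) and induction, $\Lambda'_n=\bigoplus_j\pi^{-n\tau_j}L_j$. So $\lambda_n(\Lambda')$ is $n$ times the sum of the $r$ largest $\tau_j$, counted with multiplicity.

If $\psi_j=0$, then $\tau_j$ and the slope both vanish. If $\psi_j\ne0$, then $v(\delta\psi_j)=v(\psi_j)$ and $v(\partial_y\psi_j)\ge v(\psi_j)$. Thus $v(\theta\psi_j)\ge v(\psi_j)$, with equality when $\theta$ is radial. This proves i) and ii).

For iii), take $\alpha=1$ and $\beta=0$ in the same argument; 2.3.1 is then not needed. $\square$

**Corollary 2.4.2.** *Let $v,w_1,\dots,w_d$ be valuations admitting coordinates, and let $c>0$. Suppose that some $\theta\in R\partial_1+R\partial_2$ is radial at $v$ and logarithmic at every $w_i$, and that*
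$$c\,v(u)\ge\sum_i w_i(u)\quad\text{for all nonzero }u\in R .$$
*Then $c\operatorname{ir}^r_v(N)\le\sum_i\operatorname{ir}^r_{w_i}(N)$.*

**Proof.** We have $W_n(\theta)\subset R$, so $c\,\lambda_n(v,\theta)\le\sum_i\lambda_n(w_i,\theta)$. Divide by $n$ and apply 2.4.1. $\square$

## 3. The tree of polar branches, and its Euler vector fields.

This section supplies the two hypotheses of 2.4.2. No connection appears in it. We take $\mathcal O=k\{x,t\}$ and
$$R=\mathcal O\Big[\prod_j(x-z_j)^{-1}\Big],$$
where $(z_j)$ is a finite nonempty family of distinct elements of $t\,k\{t\}$. We write $T_j$ for the graph $x=z_j(t)$. The pair $(t,x-z_j)$ is a system of coordinates at $\operatorname{ord}_{T_j}$.

**3.1. The tree.** Let $a\in t\,k\{t\}$ and let $h\ge0$ be an integer. For nonzero $u=\sum u_{pq}(x-a)^pt^q\in\mathcal O$, put
$$v_{a,h}(u)=\min\{hp+q:\ u_{pq}\ne0\}=\operatorname{ord}_t\,u(a+t^hy,\,t).$$
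The substitution $x=a+t^hy$ embeds $F$ in $k((y))((t))$. It shows that $v_{a,h}$ is a valuation, with coordinates $\big((x-a)/t^h,\ t\big)$.

For $b\in t\,k\{t\}$ we have
$$v_{a,h}(x-b)=\min\big(h,\operatorname{ord}_t(a-b)\big).\tag{3.1.0.1}$$
Hence $v_{a,h}=v_{b,h}$ implies $a\equiv b\pmod{t^h}$. The converse follows by translating $y$.

Fix $H\ge1$ such that the $z_j$ are distinct modulo $t^H$. For $0\le h\le H$, the *vertices of height $h$* are the valuations $v_{z_j,h}$. They correspond to the classes of the $z_j$ modulo $t^h$. For $h\ge1$, the *parent* of $v=v_{z_j,h}$ is $v^-=v_{z_j,h-1}$, and $v$ is a *child* of $v^-$.

The only vertex of height $0$ is $v_0=\operatorname{ord}_t$. The only vertex of height $1$ is $v_1=v_{0,1}$, the multiplicity at the origin. The vertices of height $H$ correspond bijectively to the $T_j$.

**Lemma 3.1.1.** *Let $u\in R$ be nonzero.*

*i) If $v$ is a vertex of height $h$ with $1\le h<H$, then*
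$$v(u)-v^-(u)\ \ge\sum_{w^-=v}\big(w(u)-v(u)\big).$$

*ii) If $v=v_{z_j,H}$, then $v(u)-v^-(u)\ge\operatorname{ord}_{T_j}(u)$.*

*iii) One has $\operatorname{ord}_x u(x,0)\ge v_1(u)$.*

**Proof.** By (3.1.0.1), the number $v(x-z_l)-v^-(x-z_l)$ is $1$ if $z_l$ lies in the class corresponding to $v$, and $0$ otherwise. It follows that all three assertions are equalities for $u=x-z_l$. Both sides of each assertion turn products into sums, so we may assume $u\in\mathcal O$. Then iii) is clear.

Let $v=v_{a,h}$ with $h\ge1$, and write
$$u(a+t^hy,t)=t^{v(u)}\big(P(y)+O(t)\big),\qquad P(y)=\sum_{hp+q=v(u)}u_{pq}\,y^p .$$
Here $P$ is a nonzero polynomial. Its terms of highest and lowest degree give, respectively,
$$v_{a,h-1}(u)\le v(u)-\deg P,\qquad v_{a,h+1}(u)\le v(u)+\operatorname{ord}_{y=0}P .$$

A child of $v$ has the form $w=v_{b,h+1}$ with $b=a+t^hc(t)$. Replacing $a$ by $b$ changes $P(y)$ into $P(y+c(0))$, so
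$$w(u)-v(u)\le\operatorname{ord}_{y=c(0)}P .$$
Distinct children have distinct values of $c(0)$. As $P$ has at most $\deg P$ roots counted with multiplicity, we get i).

For ii), take $a=z_j$ and $h=H$. If $(x-a)^d$ divides $u$, then $y^d$ divides $P$, so $d\le\deg P\le v(u)-v^-(u)$. $\square$

**3.2. Euler vector fields.** For $a\in t\,k\{t\}$ and $h\ge1$, put
$$\theta_{a,h}=t\,\partial_t+\big(t\,a'(t)+h(x-a)\big)\,\partial_x .$$
This field has coefficients in $\mathcal O$. It sends $t$ to $t$, and $x-a$ to $h(x-a)$.

**Lemma 3.2.1.** *The field $\theta_{a,h}$ is radial at $v_{a,h}$. It is logarithmic at $v_{a,h-1}$, along the graph $x=a$, and at $v_{b,h+1}$ for every $b\equiv a\pmod{t^h}$.*

**Proof.** We use the criterion following 2.2.3. Write $\theta=\theta_{a,h}$ and $y=(x-a)/t^h$, so that $\theta(t)=t$ and $\theta(y)=0$. This gives the first assertion.

At $v_{a,h-1}$ the coordinates are $(ty,t)$, and $\theta(ty)=ty$. Along the graph they are $(t,x-a)$, and $\theta(x-a)=h(x-a)$.

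Finally let $b=a+t^hc(t)$. The coordinates at $v_{b,h+1}$ are $(\eta,t)$ with $\eta=(y-c(t))/t$, and
$$\theta(\eta)=-\eta-c'(t)$$
lies in the valuation ring. $\square$

## 4. Semicontinuity of the irregularity.

**4.1. Statement.** Let $(Y,Q)$ be a germ of smooth surface, either complex analytic or formal over $k$. Let $Z$ be a germ of curve on it, with branches $Z_i$. Let $N$ be a projective $\mathcal O_Y(*Z)$-module of rank $\mu$ with an integrable connection. Let $C$ be an irreducible germ of curve not contained in $Z$, with normalization $(\tilde C,O)$.

**Theorem 4.1.1.** *For $1\le r\le\mu$,*
$$\operatorname{ir}^r_O(N_{\tilde C})\ \le\ \sum_i\,(C,Z_i)_Q\cdot\operatorname{ir}^r_{Z_i}(N).$$

The cases $r=\mu$ and $r=1$ are [A, 7.1.1] and [A, 6.1.1]. When the right side vanishes, one recovers Deligne's theorem [De1] that $N_{\tilde C}$ is regular.

**Theorem 4.1.2.** (Malgrange's conjecture.) *In the situation of 1.1, suppose that the connection on $\mathcal N$ comes from an integrable meromorphic connection on $Y$ with poles along $Z$. Then for $1\le r\le\mu$ the function*
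$$i^r(s)=\sum_{z\in Z_s}\operatorname{ir}^r_z\mathcal N_{(s)}$$
*is lower semicontinuous on $X$.*

Both theorems reduce to the following case.

**4.2. A special case.**

**Proposition 4.2.1.** *Let $R$ be as in §3, and let $N$ be a projective $R$-module of rank $\mu$ with an integrable connection. Then*
$$\operatorname{ir}^r_{x=0}(N_{|t=0})\le\sum_j\operatorname{ir}^r_{T_j}(N).$$

**Proof.** Write $I(v)=\operatorname{ir}^r_v(N)$. Let $v=v_{z_j,h}$ be a vertex with $1\le h<H$, having $d$ children. Assertion i) of 3.1.1 reads
$$(d+1)\,v(u)\ge v^-(u)+\sum_{w^-=v}w(u).$$
By 3.2.1, we may apply 2.4.2 with $\theta=\theta_{z_j,h}$. We obtain
$$I(v)-I(v^-)\ \le\sum_{w^-=v}\big(I(w)-I(v)\big).\tag{4.2.1.1}$$
For $v=v_{z_j,H}$, assertion ii) of 3.1.1 gives in the same way
$$I(v)-I(v^-)\le\operatorname{ir}^r_{T_j}(N).\tag{4.2.1.2}$$

Let $\Sigma_h$ be the sum of the numbers $I(v)-I(v^-)$ over the vertices of height $h$. The two inequalities give
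$$I(v_1)-I(v_0)=\Sigma_1\le \Sigma_2\le\dots\le \Sigma_H\le\sum_j\operatorname{ir}^r_{T_j}(N).$$
Moreover $I(v_0)=0$ by 2.4.1 ii), since $t\partial_t$ is radial at $v_0$ and $v_0\ge0$ on $R$.

It remains to show that $\operatorname{ir}^r_{x=0}(N_{|t=0})\le I(v_1)$. The field $\theta_{0,1}=x\partial_x+t\partial_t$ is radial at $v_1$. The operator $\nabla(\theta_{0,1})$ preserves $tN$ and induces $\nabla(x\partial_x)$ on $N/tN$. The nonzero minors attached to $N_{|t=0}$ and $x\partial_x$ are therefore of the form $u(x,0)$, with $u\in W_n(\theta_{0,1})$. By 3.1.1 iii), their pole orders are at most $\lambda_n(v_1,\theta_{0,1})$. Divide by $n$ and apply 2.4.1 ii) and iii). $\square$

**4.3. Proof of 4.1.1.** We may assume that $Z$ is nonempty. Let $g_i$ be a reduced equation of $Z_i$, and put $g=\prod g_i$. Choose coordinates $y_1,y_2$ such that neither $C$ nor any $Z_i$ is the line $y_1=0$. Let $\gamma=(\gamma_1(x),\gamma_2(x))$ be the normalization of $C$, so that $\gamma_1\neq0$ and $g\circ\gamma\ne0$.

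Consider the map
$$\Gamma(x,t)=\big(\gamma_1(x),\ \gamma_2(x)+t^e\big).$$
By the theorems of Weierstrass and Puiseux, we can choose $e\ge1$ so that $\Gamma^*g$ is a unit times a product of powers of distinct factors $x-z_j(t)$, with $z_j\in t\,k\{t\}$. Then $\Gamma^*N$ is as in 4.2.1, and its restriction to $t=0$ is $N_{\tilde C}$.

No $z_j$ is zero, because $g(0,t^e)\ne0$. Hence $\gamma_1(z_j(t))\neq0$, so $\Gamma$ does not contract $T_j$ and maps it onto a single branch $Z_i$. The Jacobian $e\,t^{e-1}\gamma_1'(x)$ is a unit at the generic point of $T_j$.

Take the coordinates $(y,\pi)=(y_1,g_i)$ along this $Z_i$, as in 2.2.2. Since the Jacobian is a unit, $\partial_y$ and $\partial_\pi$ lift to vector fields preserving the valuation ring of $T_j$. The relation $\partial_\pi\pi=1$ then forces $\Gamma^*\pi$ to have order exactly $1$ along $T_j$. Thus $(\Gamma^*y,\Gamma^*\pi)$ are coordinates along $T_j$. This has two consequences.

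First, the completed differential modules along $Z_i$ and $T_j$ differ only by an extension of the field of constants $K$. Hence
$$\operatorname{ir}^r_{T_j}(\Gamma^*N)=\operatorname{ir}^r_{Z_i}(N).$$

Second, $\Gamma^*g_i$ is a unit times the product of those $x-z_j$ for which $T_j$ lies over $Z_i$. Setting $t=0$, we see that their number is
$$\operatorname{ord}_x g_i(\gamma(x))=(C,Z_i)_Q .$$

The theorem now follows from 4.2.1. $\square$

**4.4. Proof of 4.1.2.** Fix $s_0\in X$. Since $Z$ is finite over $X$, we may treat the points of $Z_{s_0}$ separately. So we assume that $Y=X\times\Delta$, where $\Delta$ is a disc with coordinate $x$, that $Z$ is defined by a Weierstrass polynomial $g(s,x)$ at $(s_0,0)$, and that $\mathcal N$ is free.

We show that *for every germ of analytic subset $(S,s_0)$ of $X$, one has $i^r\ge i^r(s_0)$ on $S$ near $s_0$*. The case $S=X$ is the theorem. We argue by induction on $\dim S$, and may assume that $S$ is irreducible of positive dimension.

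*The function $i^r$ is constant on $S$ outside a nowhere dense analytic subset $S'$.* Choose a cyclic vector $m$ for $\nabla(\partial_x)$ over the fraction field of the domain $\mathcal O_{S,s_0}\{x\}$, and clear its denominators. Cramer's rule gives a relation
$$\sum_{l=0}^\mu b_l\,\nabla(\partial_x)^lm=0,\qquad b_l\in\mathcal O_{S,s_0}\{x\},$$
in which $b_\mu$ is a power of $g$ times $\det\big(m,\dots,\nabla(\partial_x)^{\mu-1}m\big)$. Whenever $b_\mu(s,\cdot)\not\equiv0$, the vector $m$ remains cyclic on the fibre over $s$. By (NP), the slopes of $\mathcal N_{(s)}$ at a point $z$ then depend only on the orders $\operatorname{ord}_zb_l(s,\cdot)$.

Each irreducible component $Z'$ of $Z\cap(S\times\Delta)$ is a finite branched covering of $S$. The order of $b_l$ along the fibres is constant on $Z'$ outside the zeros of the first derivative $\partial_x^pb_l$ ($p\ge0$) that does not vanish identically on $Z'$. If there is no such derivative, the order is infinite everywhere on $Z'$.

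Take for $S'$ a nowhere dense analytic subset of $S$ containing:

- the images of these zero sets;
- the images of the pairwise intersections of the components $Z'$;
- the singular locus of $S$ and the branch loci of the $Z'$;
- the points $s$ with $b_\mu(s,\cdot)\equiv0$.

Over $S\setminus S'$, each $Z'$ contributes a constant number of points, with constant slopes. So $i^r$ is constant there.

*This constant is at least $i^r(s_0)$.* Choose a holomorphic arc $c:(\mathbf C,0)\to(S,s_0)$ with $c(t)\notin S'$ for $t\ne0$. After replacing $t$ by a power of $t$, the distinct roots of $g(c(t),x)$ are series $z_j\in t\,\mathbf C\{t\}$. The inverse image $N$ of $\mathcal N$ under $(x,t)\mapsto(c(t),x)$ is then an integrable connection as in 4.2.1.

For small $t\neq0$ the points $z_j(t)$ are distinct, and the order of $b_l(c(t),\cdot)$ at $z_j(t)$ equals the order of $b_l(c(t),x)$ along $T_j$. By (NP), the slopes of $\mathcal N_{(c(t))}$ at $z_j(t)$ are those of $N$ along $T_j$. Proposition 4.2.1 therefore gives
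$$i^r(s_0)\le\sum_j\operatorname{ir}^r_{T_j}(N)=i^r(c(t)).$$

Thus $i^r\ge i^r(s_0)$ on $S\setminus S'$. On $S'$ the same inequality holds near $s_0$ by the induction hypothesis. $\square$

## Bibliography

**[A]** André Y., Structure des connexions méromorphes formelles de plusieurs variables et semi-continuité de l'irrégularité, Invent. Math. **170** (2007), 147–198.

**[De1]** Deligne P., *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. **163**, Springer (1970), with erratum.

**[De2]** Deligne P., Letter to N. Katz (1 December 1976), in: Deligne P., Malgrange B., Ramis J.-P., *Singularités irrégulières*, Documents Mathématiques **5**, Soc. Math. France (2007).

**[DGS]** Dwork B., Gerotto G., Sullivan F., *An Introduction to G-functions*, Ann. of Math. Studies **133**, Princeton (1994).

**[GL]** Gérard R., Levelt A., Invariants mesurant l'irrégularité en un point singulier des systèmes d'équations différentielles linéaires, Ann. Inst. Fourier **23** (1973), no. 1, 157–195.

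**[Ke1]** Kedlaya K., Good formal structures for flat meromorphic connections, I: Surfaces, Duke Math. J. **154** (2010), 343–418.

**[Ke2]** Kedlaya K., Good formal structures for flat meromorphic connections, III: Irregularity and turning loci, arXiv:1308.5259.

**[KX]** Kedlaya K., Xiao L., Differential modules on $p$-adic polyannuli, J. Inst. Math. Jussieu **9** (2010), 155–201.

**[L]** Levelt A., Jordan decomposition for a class of singular differential operators, Ark. Mat. **13** (1975), 1–27.

**[LvdE]** Levelt A., van den Essen A., Irregular singularities in several variables, Mem. Amer. Math. Soc. **40**, no. 270 (1982).

**[Mo]** Mochizuki T., Good formal structure for meromorphic flat connections on smooth projective surfaces, arXiv:0803.1346.

**[PS]** van der Put M., Singer M., *Galois Theory of Linear Differential Equations*, Grundlehren **328**, Springer (2003).

**[S]** Sabbah C., *Équations différentielles à points singuliers irréguliers et phénomène de Stokes en dimension 2*, Astérisque **263** (2000).

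**[T]** Turrittin H., Convergent solutions of ordinary linear homogeneous differential equations in the neighborhood of an irregular singular point, Acta Math. **93** (1955), 27–66.
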